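# Pointwise multipliers of weighted Bessel potential spaces do not depend on the target Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries and Veraar proved that the indicator of the half-space is a pointwise multiplier on $H^{s,p}(\mathbb R^d,|x_d|^\gamma;X)$, in the natural range of $s$, when $X$ is a UMD space. We show that no assumption on $X$ is needed, for this or any other scalar multiplier. For every $s\in\mathbb R$, $1<p<\infty$, $w\in A_p$ and every Banach space $X\ne\{0\}$, the spaces $H^{s,p}(\mathbb R^d,w;X)$ and $H^{s,p}(\mathbb R^d,w)$ have the same scalar multipliers. We characterize these multipliers, and we characterize the measurable sets whose indicators are multipliers. For half-spaces and bounded Lipschitz domains we find the exact range of $s$ for every $A_p$ weight.

## 1. Introduction

Throughout, $1<p<\infty$, $w$ is a Muckenhoupt $A_p$ weight on $\mathbb R^d$, and $w'=w^{-1/(p-1)}\in A_{p'}$. The letters $X,Y$ denote complex Banach spaces. Put $J^s=(1-\Delta)^{s/2}$. The space $H^{s,p}(w;X)$ consists of the $X$-valued tempered distributions $f$ with $J^sf\in L^p(w;X)$, normed by $\|J^sf\|_{L^p(w;X)}$. We omit $X$ when $X=\mathbb C$.

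For a scalar function $m\in L^1_{\rm loc}(\mathbb R^d)$ let
$$\|m\|_{\mathcal M^{s,p}(w;X)}=\sup\{\|mf\|_{H^{s,p}(w;X)}: f\in C_c^\infty\otimes X,\ \|f\|_{H^{s,p}(w;X)}\le1\}.$$
We call $m$ a *multiplier* if this number is finite. Since $C_c^\infty\otimes X$ is dense [LMV, Lemma 3.4], the map $f\mapsto mf$ then extends to the whole space. For $s\ge0$ the extension is still pointwise multiplication, as one sees by passing to a.e. convergent subsequences.

### Known results

Shamir [Sh] and Strichartz [St] proved that $1_{\mathbb R^d_+}$ is a multiplier on $H^{s,p}(\mathbb R^d)$ for $-1/p'<s<1/p$. The main theorem of Meyries and Veraar [MV, Theorem 1.1] states that it is a multiplier on $H^{s,p}(|x_d|^\gamma;X)$ if $X$ is UMD, $-1<\gamma<p-1$, and
$$-\frac{1+\gamma'}{p'}<s<\frac{1+\gamma}{p},\qquad \gamma'=-\frac{\gamma}{p-1}.\tag{1.1}$$
They note that their methods do not allow the removal of UMD [MV, Remark 5.2(i)].

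The strongest later results known to me all keep the UMD assumption.

* Lindemulder [L1, Theorem 1.4] treats all $w\in A_p$. For $0<s<1$ and a UMD space $X\neq\{0\}$, he shows that $1_{\mathbb R^d_+}$ is a multiplier on $H^{s,p}(w;X)$ if and only if $H^{s,p}(w)\hookrightarrow L^p(\min(1,|x_d|)^{-sp}w)$. He also gives explicit conditions under which this embedding holds.
* Lindemulder, Meyries and Veraar [LMV, Theorem 4.1] give a simpler proof of the theorem of [MV].
* Lindemulder [L2] extends that theorem to anisotropic mixed-norm spaces, which we do not consider here.

For $w=1$ and $X=\mathbb C$, Maz'ya and Shaposhnikova [MS, Chapter 3] characterize all multipliers by boundedness together with a trace inequality for a derivative of order $s$. Indicators of rough sets are studied in that setting in [FJ] and [Si].

### New results

For $s>0$ let $G_s>0$ be the kernel of $J^{-s}$. For a measurable function $V$, possibly vector-valued, define the *trace norm*
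$$[V]=\sup\big\{\big\||V|\,(G_s*u)\big\|_{L^p(w)}:\ u\ge0,\ \|u\|_{L^p(w)}\le1\big\}.$$
It is the best constant in the scalar inequality $\||V|f\|_{L^p(w)}\le C\|f\|_{H^{s,p}(w)}$.

**Theorem 1.** *Let $s\in\mathbb R$. There is a constant $C=C(d,p,s,w)$ such that for every Banach space $X\ne\{0\}$ and every $m\in L^1_{\rm loc}(\mathbb R^d)$,*
$$\|m\|_{\mathcal M^{s,p}(w)}\le\|m\|_{\mathcal M^{s,p}(w;X)}\le C\|m\|_{\mathcal M^{s,p}(w)}.\tag{1.2}$$
*If $s>0$, then $m$ is a multiplier if and only if $m\in L^\infty$, $J^sm\in L^1_{\rm loc}$ and $[J^sm]<\infty$. In that case the norms in (1.2) are equivalent to*
$$\|m\|_\infty+[J^sm].$$
*If $s<0$, then $\|m\|_{\mathcal M^{s,p}(w)}=\|m\|_{\mathcal M^{-s,p'}(w')}$.*

For indicators there is a more geometric criterion. Fix any $0<\tau<2^{-d-1}$. For a measurable set $E\subset\mathbb R^d$ put
$$\theta_E(x,r)=\frac1{|B(x,r)|}\int_{B(x,r)}|1_E(y)-1_E(x)|\,dy,$$
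$$\rho_E(x)=\inf\big(\{r\in(0,1):\theta_E(x,r)>\tau\}\cup\{1\}\big).$$
This is a measure-theoretic distance to the boundary of $E$. It is measurable because rational $r$ suffice, and it is positive a.e. by Lebesgue's density theorem.

**Theorem 2.** *Let $s>0$, let $E$ be measurable, and let $X\ne\{0\}$ be any Banach space. Then $1_E$ is a multiplier on $H^{s,p}(w;X)$ if and only if $[\rho_E^{-s}]<\infty$, that is, if and only if*
$$H^{s,p}(w)\hookrightarrow L^p(\rho_E^{-sp}w).$$
*For $s\ge1$ this happens only if $E$ or its complement is null.*

For a nonempty closed set $\Gamma$, let $\kappa_\Gamma(w)$ be the supremum of those $\eta\ge0$ for which there is a constant $C$ with
$$w\big(\{x\in Q:\operatorname{dist}(x,\Gamma)\le\varepsilon\ell(Q)\}\big)\le C\varepsilon^\eta w(Q)\tag{1.3}$$
for all $0<\varepsilon\le1$ and all dyadic cubes $Q$ of side $\ell(Q)\le1$. This is a local version of the lower Assouad codimension of $\Gamma$ with respect to $w\,dx$; compare [D].

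**Theorem 3.** *Let $E$ be measurable with $\Gamma=\partial E\neq\emptyset$, and let $X\ne\{0\}$ be any Banach space. Then $1_E$ is a multiplier on $H^{s,p}(w;X)$ if*
$$-\frac{\kappa_\Gamma(w')}{p'}<s<\frac{\kappa_\Gamma(w)}p.\tag{1.4}$$
*Suppose in addition that for some $c>0$,*
$$\min\big(|B(z,r)\cap E|,\ |B(z,r)\setminus E|\big)\ge c|B(z,r)|\qquad(z\in\Gamma,\ 0<r<1),\tag{1.5}$$
*as is the case for half-spaces and bounded Lipschitz domains. Then (1.4) is also necessary when $s\ne0$.*

**Corollary 4.** *Let $X\ne\{0\}$ be any Banach space, and let $\gamma'=-\gamma/(p-1)$.*

(a) *For $-1<\gamma<p-1$, the function $1_{\mathbb R^d_+}$ is a multiplier on $H^{s,p}(|x_d|^\gamma;X)$ if and only if (1.1) holds.*

(b) *For $d\ge2$ and $-d<\gamma<d(p-1)$, it is a multiplier on $H^{s,p}(|x|^\gamma;X)$ if and only if*
$$-\frac{\min(1,d+\gamma')}{p'}<s<\frac{\min(1,d+\gamma)}p.$$

The method also applies to operator-valued multipliers, with no $\mathcal R$-boundedness assumption. Such multipliers are taken to be Bochner measurable.

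**Theorem 5.** *Let $s>0$, let $X,Y$ be any Banach spaces, let $m\in L^\infty(\mathbb R^d;\mathcal L(X,Y))$, and let $f\in H^{s,p}(w;X)$. The following hold with $C=C(d,p,s,w)$.*

(a) *If $J^sm\in L^1_{\rm loc}$ and $[J^sm]<\infty$, then*
$$\|mf\|_{H^{s,p}(w;Y)}\le C\big(\|m\|_\infty+[J^sm]\big)\|f\|_{H^{s,p}(w;X)}.$$

(b) *If $m\in H^{s,p}(w;\mathcal L(X,Y))$ and $f$ is bounded, then*
$$\|mf\|_{H^{s,p}(w;Y)}\le C\big(\|m\|_\infty\|f\|_{H^{s,p}(w;X)}+\|m\|_{H^{s,p}(w;\mathcal L(X,Y))}\|f\|_\infty\big).$$

For scalar $m$, part (b) removes both the UMD and the type 2 assumption from [MV, Theorem 1.4].

### Method

We write $J^s(mf)=(J^sm)f+mJ^sf+R$ and bound $R$ by maximal functions. Such bounds are insensitive to the Banach space. The main step, Proposition 8(b), shows by an absorption argument that every scalar multiplier satisfies the trace inequality needed to control these maximal functions.

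Several ingredients have known antecedents.

* The remainder $R$ is that of Kenig, Ponce and Vega [KPV]. Our summation of its pieces is in the spirit of Hedberg [H] and Bourgain and Li [BL].
* Lemma 7 is a weighted substitute for the maximal theorem on trace spaces of Maz'ya and Verbitsky [MVe].
* Theorem 2 adapts to arbitrary sets the commutator approach of [LMV] and the link with Hardy's inequality in [T, Section 2.8.6] and [L1].
* Lemma 9 is a variant of known results on the Aikawa condition and its self-improvement; see [D]. We include a proof.

## 2. Preliminaries

From now on $s>0$ unless stated otherwise. We write $|\cdot|$ for the norm of any Banach space and $\|f\|$ for the $L^p(w)$ norm of $|f|$. In Sections 2–4, implicit constants depend only on $d,p,s,w$.

Let $Mf$ be the uncentered Hardy–Littlewood maximal function of $|f|$. By Muckenhoupt's theorem, $M$ is bounded on $L^p(w)$ and on $L^{p'}(w')$. These two spaces are dual to each other under the unweighted pairing.

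### The trace norm

The Bessel kernel
$$G_s(x)=c_{d,s}\int_0^\infty e^{-t-|x|^2/(4t)}\,t^{(s-d)/2}\,\frac{dt}t\tag{2.1}$$
is radially decreasing and has integral one. Hence $G_s*u\le Mu$ for $u\ge0$. It follows that $H^{s,p}(w;X)\hookrightarrow L^p(w;X)$ and that $[V]\lesssim\|V\|_\infty$.

By density and Fatou's lemma, it suffices to take $0\le u\in C_c^\infty$ in the definition of $[V]$. For such $u$, the function $G_s*u$ belongs to the Schwartz class $\mathcal S$. By monotone convergence, $0\le V_n\uparrow V$ implies $[V_n]\uparrow[V]$.

For $f\in H^{s,p}(w;X)$ we have $|f|\le G_s*|J^sf|$, and so $Mf\le G_s*M(J^sf)$. Therefore
$$\big\||V|\,Mf\big\|\lesssim[V]\,\|J^sf\|.\tag{2.2}$$

### Dyadic decomposition

Fix a radial $\phi\in C_c^\infty(\{|\xi|<2\})$ that equals $1$ near $\{|\xi|\le1\}$. Let $P_k$ be the Fourier multiplier with symbol $\phi(2^{-k}\xi)$ for $k\ge0$, and let $P_k=0$ for $k<0$. Put
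$$\Delta_k=P_k-P_{k-1},\qquad\widetilde\Delta_k=P_{k+2}-P_{k-3}=\sum_{|l-k|\le2}\Delta_l.$$
For $k\ge1$ the symbol of $\Delta_k$ is supported in $2^{k-1}\le|\xi|\le2^{k+1}$. For $k\ge0$ the symbol of $\widetilde\Delta_k$ equals $1$ near $2^{k-2}\le|\xi|\le2^{k+2}$, and $\Delta_k=\widetilde\Delta_k\Delta_k=P_{k+1}\Delta_k$.

Set
$$\lambda=d+1,\qquad \omega_k(x)=1+2^k|x|,\qquad\Phi_k^N=2^{kd}\omega_k^{-N}.$$
For $h\ge0$ and all $x,y$ we have
$$\Phi_k^N*h(y)\le\omega_k(x-y)^N\,\Phi_k^N*h(x),\qquad\Phi_k^\lambda*h\lesssim Mh.\tag{2.3}$$
The first inequality follows from $\omega_k(a+b)\le\omega_k(a)\omega_k(b)$. The second holds because $\Phi_k^\lambda$ is radially decreasing, with a finite integral independent of $k$.

Call a sequence $(T_k)_{k\ge0}$ of convolution operators *standard* if, for every $N$, the kernel of $T_k$ is bounded in modulus by $C_N\Phi_k^N$. For fixed $t\in\mathbb R$ the sequences
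$$P_k,\qquad P_{k+1},\qquad2^{-kt}J^t\Delta_k,\qquad2^{-kt}J^t\widetilde\Delta_k$$
are standard, and they remain so after composition with $2^{-k}\nabla$. Indeed, their symbols evaluated at $2^k\xi$ form bounded subsets of $C_c^\infty$. By (2.3), every standard sequence satisfies
$$|T_kf(y)|\lesssim\omega_k(x-y)^\lambda Mf(x)\qquad(x,y\in\mathbb R^d).\tag{2.4}$$
If $f$ is bounded or lies in $L^p(w;X)$, then $P_kf\to f$ a.e.

We use the Peetre maximal functions
$$f_k^*(x)=\sup_y\frac{|\Delta_kf(y)|}{\omega_k(x-y)^{2\lambda}},\qquad V_f=\sup_{k\ge0}2^{ks}f_k^*.$$
The identities $J^s\Delta_k=J^s\widetilde\Delta_k\Delta_k$ and $\nabla\Delta_k=\nabla P_{k+1}\Delta_k$, with the mean value inequality, give
$$|J^s\Delta_kf|\lesssim2^{ks}f_k^*,\qquad|\Delta_kf(y)-\Delta_kf(x)|\lesssim2^k|x-y|\,\omega_k(x-y)^{2\lambda}f_k^*(x).\tag{2.5}$$

For bounded $m$ we have $m_k^*\lesssim\|m\|_\infty$. For $f\in H^{s,p}(w;X)$, inequality (2.4) gives
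$$f_k^*\lesssim Mf,\qquad V_f\lesssim M(J^sf).\tag{2.6}$$
Summing the resulting bound for $|\Delta_lf|$ over $l>k$, we get
$$|f-P_kf|\lesssim2^{-ks}M(J^sf)\quad\text{a.e.},\qquad k\in\mathbb Z.\tag{2.7}$$

## 3. The Leibniz remainder

Let $m\in L^\infty(\mathbb R^d;\mathcal L(X,Y))$ and $f\in H^{s,p}(w;X)$. Write $m_j=\Delta_jm$ and $f_k=\Delta_kf$, and define
$$R_{jk}=J^s(m_jf_k)-(J^sm_j)f_k-m_jJ^sf_k\qquad(j,k\ge0).$$

**Lemma 6.** *We have*
$$\Big\|\sum_{j,k}|R_{jk}|\Big\|\lesssim\|m\|_\infty\|J^sf\|+\|V_m\,Mf\|.\tag{3.1}$$

*Proof.* Put $\nu=\min(1,s)$ and
$$B_{jk}=2^{s\max(j,k)-\nu|j-k|}\,m_j^*f_k^*.$$

*Step 1: separated frequencies.* Suppose $k\le j-3$. The spectra of $m_j$ and $m_jf_k$ lie in $2^{j-2}\le|\xi|\le2^{j+2}$. If $K_j$ is the kernel of $J^s\widetilde\Delta_j$, then
$$\big(J^s(m_jf_k)-(J^sm_j)f_k\big)(x)=\int K_j(x-y)\,m_j(y)\big(f_k(y)-f_k(x)\big)\,dy.$$
By (2.5) and $\omega_k\le\omega_j$, the norm of the right-hand side is at most a constant times
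$$2^{k-j}m_j^*(x)f_k^*(x)\int|K_j|\,\omega_j^{4\lambda+1}\lesssim2^{js}2^{k-j}m_j^*(x)f_k^*(x).$$
Also $|m_jJ^sf_k|\lesssim2^{ks}m_j^*f_k^*$ by (2.5). Hence $|R_{jk}|\lesssim B_{jk}$. The case $j\le k-3$ is symmetric.

*Step 2: comparable frequencies.* Suppose $|j-k|\le2$. By (2.5), the last two terms of $R_{jk}$ have norm $\lesssim B_{jk}$. The spectrum of $m_jf_k$ lies in $|\xi|\le2^{j+4}$, so
$$|J^s(m_jf_k)|\le\sum_{l=0}^{j+4}|J^s\Delta_l(m_jf_k)|\lesssim\sum_{l=0}^{j+4}2^{ls}\,\Phi_l^\lambda*|m_jf_k|.$$
For $g\ge0$, Fubini's theorem, (2.3) and $s>0$ give
$$\int|J^s(m_jf_k)|\,g\lesssim2^{js}\int|m_jf_k|\,Mg.$$
Thus $\int|R_{jk}|\,g\lesssim\int B_{jk}\,Mg$ for all $j,k$. Summing and taking the supremum over $g\geq0$ in the unit ball of $L^{p'}(w')$, we obtain
$$\Big\|\sum_{j,k}|R_{jk}|\Big\|\lesssim\Big\|\sum_{j,k}B_{jk}\Big\|.$$

*Step 3: summation.* Let $0\le a_j\le\min(\alpha,2^{-js}\alpha')$ and $0\le b_k\le\min(\beta,2^{-ks}\beta')$. We claim that
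$$\sum_{j,k}2^{s\max(j,k)-\nu|j-k|}a_jb_k\lesssim\Lambda:=\alpha\beta'+\alpha'\beta.\tag{3.2}$$
We may assume that $\alpha,\alpha',\beta,\beta'$ are positive and finite. By symmetry it suffices to sum over $j=k+n$ with $n\ge0$. Define $k_0\in\mathbb R$ by $2^{k_0s}=\beta'/\beta$. Then
$$\begin{aligned}2^{(k+n)s}a_{k+n}b_k&\le\min\big(2^{(k+n)s}\alpha\beta,\ \alpha'\beta,\ 2^{-ks}\alpha'\beta'\big)\\&\le\Lambda\min\big(2^{(k+n-k_0)s},\ 1,\ 2^{(k_0-k)s}\big).\end{aligned}$$
The sum of this over $k$ is $\lesssim(n+1)\Lambda$. Multiplying by $2^{-\nu n}$ and summing over $n$ proves (3.2).

Applying (3.2) at each point, with the bounds (2.6), gives
$$\sum_{j,k}B_{jk}\lesssim\|m\|_\infty M(J^sf)+V_m\,Mf.$$
This proves (3.1). ∎

Suppose that the right-hand side of (3.1) is finite. Then $R=\sum_{j,k}R_{jk}$ converges in $L^p(w;Y)$. Suppose also that one of the following holds:

(i) $f\in\mathcal S\otimes X$;

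(ii) $f$ is bounded and $J^sm\in L^p(w;\mathcal L(X,Y))$.

Then, as distributions,
$$J^s(mf)=(J^sm)f+mJ^sf+R.\tag{3.3}$$
To see this, let $n\to\infty$ in the identity
$$J^s(P_nm\cdot P_nf)=P_nJ^sm\cdot P_nf+P_nm\cdot P_nJ^sf+\sum_{j,k\le n}R_{jk}.$$
By (2.4) and dominated convergence, $P_nm\cdot P_nf\to mf$ and $P_nm\cdot P_nJ^sf\to mJ^sf$ in $L^p(w;Y)$. In case (ii), the same argument gives $P_nJ^sm\cdot P_nf\to(J^sm)f$. In case (i), this last convergence holds in the sense of distributions, because $P_n(\psi P_nf)\to\psi f$ in the Schwartz topology for every $\psi\in\mathcal S$.

## 4. Proofs of Theorems 1 and 5

In view of (2.2) and Lemma 6, we need to estimate $[V_m]$.

**Lemma 7.** *Let $h\ge0$ be measurable and $\alpha\ge0$. Suppose that measurable functions $v_k$, $k\ge0$, satisfy*
$$0\le v_k\le\min\big(\Phi_k^{2\lambda}*h,\ \alpha2^{ks}\big).$$
*Then $[\sup_kv_k]\lesssim[h]+\alpha$.*

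*Proof.* Let $0\le u\in C_c^\infty$ and $f=G_s*u$. By (2.7),
$$v_k|f-P_kf|\lesssim\alpha Mu.$$
By (2.4), $|P_kf(x)|\lesssim\omega_k(x-y)^\lambda Mf(y)$ for every $y$. Hence
$$v_k(x)|P_kf(x)|\lesssim\int\Phi_k^\lambda(x-y)\,h(y)Mf(y)\,dy\lesssim M(h\,Mf)(x).$$
Therefore $f\sup_kv_k\lesssim\alpha Mu+M(h\,Mf)$. Now take norms and use (2.2). ∎

**Proposition 8.**

(a) *If $m\in L^\infty(\mathbb R^d;\mathcal L(X,Y))$ and $J^sm\in L^1_{\rm loc}$, then $[V_m]\lesssim\|m\|_\infty+[J^sm]$.*

(b) *If $m$ is scalar and $A=\|m\|_{\mathcal M^{s,p}(w)}<\infty$, then $\|m\|_\infty\le A$ and $[V_m]\lesssim A$.*

*Proof of (a).* Let $h=|J^sm|$. We may assume $[h]<\infty$. Applying (2.2) to one nonzero Schwartz function shows that $(1+|x|)^{-d}h\in L^p(w)$. So $h$ is integrable against Schwartz functions, and the tempered distribution $J^sm$ acts on them by integration.

Since $\Delta_km=J^{-s}\Delta_k(J^sm)$, we get $2^{ks}|\Delta_km|\lesssim\Phi_k^{2\lambda}*h$. By (2.3), this implies $2^{ks}m_k^*\lesssim\Phi_k^{2\lambda}*h$. Also $2^{ks}m_k^*\lesssim2^{ks}\|m\|_\infty$, so Lemma 7 applies.

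*Proof of (b).* Let $f$ be a Gaussian. For all $n$ we have
$$\|m^nf\|\lesssim\|J^s(m^nf)\|\le A^n\|J^sf\|.$$
Taking $n$-th roots and letting $n\to\infty$ gives $\|m\|_\infty\le A$.

*Step 1: truncation.* Fix $n\geq0$, put $c_k=2^{s\min(k,n)}$, and let
$$V=\sup_kc_km_k^*,\qquad W=\sup_kc_k|\Delta_km|.$$
All constants below are independent of $n$. The function $V$ is bounded, so $[V]<\infty$.

From $\Delta_km=P_{k+1}\Delta_km$ and (2.3) we get $c_km_k^*\lesssim\Phi_k^{2\lambda}*W$. Also $c_km_k^*\lesssim2^{ks}A$. By Lemma 7,
$$[V]\lesssim[W]+A.\tag{4.1}$$

*Step 2: a reverse inequality with a small constant.* Let $L\ge4$ be an integer. We show that
$$[W]\lesssim2^{Ls}A+2^{-L}[V],\tag{4.2}$$
with a constant independent of $L$.

Let $0\le u\in C_c^\infty$, $f=G_s*u$ and $g_k=P_{k-L}f$. Put
$$D_k=\Delta_k(mg_k)-g_k\Delta_km.$$
Then
$$f\Delta_km=\Delta_k(mf)+(f-g_k)\Delta_km-\Delta_k\big(m(f-g_k)\big)-D_k.\tag{4.3}$$
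By (2.6), the first term on the right satisfies
$$c_k|\Delta_k(mf)|\lesssim M(J^s(mf)).$$
By (2.7), $|f-g_k|\lesssim2^{(L-k)s}Mu$. So the next two terms satisfy
$$c_k|(f-g_k)\Delta_km|+c_k\big|\Delta_k\big(m(f-g_k)\big)\big|\lesssim2^{Ls}A\,M(Mu).$$

It remains to estimate $D_k$, which vanishes for $k<L$. Let $k\ge L$. The spectrum of $g_k$ lies in $|\xi|\le2^{k-3}$, and that of $m-\widetilde\Delta_km$ avoids $2^{k-2}\le|\xi|\le2^{k+2}$. So $\Delta_k$ annihilates their product. If $\varphi_k$ is the kernel of $\Delta_k$, it follows that
$$D_k(x)=\int\varphi_k(x-y)\,\widetilde\Delta_km(y)\,\big(g_k(y)-g_k(x)\big)\,dy.$$
Since $c_k\le4^sc_l$ for $|l-k|\le2$, we have
$$c_k|\widetilde\Delta_km(y)|\lesssim\omega_k(x-y)^{2\lambda}V(x).$$
By (2.4), applied to $2^{L-k}\nabla P_{k-L}$,
$$\begin{aligned}|g_k(y)-g_k(x)|&\lesssim2^{k-L}|x-y|\,\omega_{k-L}(x-y)^\lambda Mf(x)\\&\le2^{-L}\omega_k(x-y)^{\lambda+1}Mf(x).\end{aligned}$$
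As $\int|\varphi_k|\,\omega_k^{3\lambda+1}\lesssim1$, we conclude that $c_k|D_k|\lesssim2^{-L}V\,Mf$.

Inserting these bounds in (4.3) and taking the supremum over $k$ gives
$$fW\lesssim M(J^s(mf))+2^{Ls}A\,M(Mu)+2^{-L}V\,Mf.$$
Now take norms. Since $\|J^s(mf)\|\le A\|u\|$, inequality (4.2) follows from (2.2).

*Step 3: absorption.* By (4.1) and (4.2),
$$[V]\le C2^{Ls}A+C2^{-L}[V].$$
Choose $L$ with $C2^{-L}\le\frac12$. Since $[V]<\infty$, we get $[V]\lesssim A$, uniformly in $n$. As $n\to\infty$, the function $V$ increases to $V_m$. Hence $[V_m]\lesssim A$. ∎

**Proof of Theorem 5.** For (a), it suffices by density to take $f\in C_c^\infty\otimes X$. Lemma 6, (2.2) and Proposition 8(a) give
$$\|R\|\lesssim\big(\|m\|_\infty+[J^sm]\big)\|J^sf\|.$$
The terms $(J^sm)f$ and $mJ^sf$ in (3.3) satisfy the same bound.

For (b), inequality (2.6) applied to $m$ gives $\|V_m\,Mf\|\lesssim\|J^sm\|\,\|f\|_\infty$. Now use Lemma 6 and case (ii) of (3.3). ∎

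**Proof of Theorem 1.** The first inequality in (1.2) follows by testing on functions $f\otimes x$. For $s=0$ both norms equal $\|m\|_\infty$.

*The case $s>0$.* Theorem 5(a) gives
$$\|m\|_{\mathcal M^{s,p}(w;X)}\lesssim\|m\|_\infty+[J^sm].$$
Conversely, suppose that $A=\|m\|_{\mathcal M^{s,p}(w)}<\infty$. For $f\in\mathcal S$, Proposition 8(b), Lemma 6 and (2.2) give $\|R\|\lesssim A\|J^sf\|$. By (3.3), the distribution
$$(J^sm)f=J^s(mf)-mJ^sf-R$$
belongs to $L^p(w)$ and has norm $\lesssim A\|J^sf\|$.

Choosing $f$ equal to $1$ on an arbitrary ball shows that $J^sm\in L^1_{\rm loc}$. Choosing $f=G_s*u$ with $0\le u\in C_c^\infty$ shows that $[J^sm]\lesssim A$. Together with $\|m\|_\infty\le A$, this proves all the assertions for $s>0$.

*The case $s<0$.* Each $f\in C_c^\infty\otimes X$ takes values in a finite-dimensional subspace of $X$. We may therefore assume $\dim X<\infty$, provided our constant does not depend on $X$.

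Then $L^p(w;X)$ is isometrically the dual of $L^{p'}(w';X^*)$. Moreover, $J^s$ is an automorphism of $\mathcal S$, and $C_c^\infty$ is dense in $\mathcal S$. So every $X$-valued tempered distribution $F$ satisfies
$$\|F\|_{H^{s,p}(w;X)}=\sup\{|\langle F,g\rangle|:g\in C_c^\infty\otimes X^*,\ \|g\|_{H^{-s,p'}(w';X^*)}\le1\},$$
where both sides may be infinite. The same holds with the two spaces interchanged. Since $\langle mf,g\rangle=\langle f,mg\rangle$, we obtain
$$\|m\|_{\mathcal M^{s,p}(w;X)}=\|m\|_{\mathcal M^{-s,p'}(w';X^*)}.$$
The result now follows from the case of positive smoothness. ∎

## 5. Proof of Theorem 2

Write $\rho=\rho_E$.

**Sufficiency.** We first observe that
$$1_E(x)\ne1_E(y)\quad\Longrightarrow\quad\min(\rho(x),\rho(y))\le|x-y|.\tag{5.1}$$
This is clear if $r=|x-y|\ge1$. If $r<1$, consider the ball of radius $r/2$ centered at $(x+y)/2$. It lies in $B(x,r)\cap B(y,r)$, and one of $E$, $E^c$ occupies at least half of it. So one of $\theta_E(x,r)$, $\theta_E(y,r)$ is at least $2^{-d-1}>\tau$. This proves (5.1).

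For $g\ge0$ define
$$Tg(x)=\int\frac{|1_E(x)-1_E(y)|}{|x-y|^{d+s}}\,g(y)\,dy.$$
Summing over dyadic annuli gives
$$\int_{|x-y|\ge r}|x-y|^{-d-s}g(y)\,dy\lesssim r^{-s}Mg(x).$$
Let $h\ge0$. By (5.1), the integrand of the double integral $\int h\,Tg$ vanishes unless $|x-y|\ge\rho(x)$ or $|x-y|\ge\rho(y)$. Integrate first in $y$ on the first region and first in $x$ on the second. This gives
$$\int h\,Tg\lesssim\int\rho^{-s}\big(h\,Mg+g\,Mh\big)\lesssim\|\rho^{-s}Mg\|\,\|h\|_{L^{p'}(w')}.$$
By duality and (2.2), it follows that
$$\big\|T|f|\big\|\lesssim[\rho^{-s}]\,\|J^sf\|\qquad(f\in C_c^\infty\otimes X).\tag{5.2}$$

Now assume $[\rho^{-s}]<\infty$. Let $K_k$ be the kernel of $J^s\Delta_k$. Then
$$\sum_k|K_k(z)|\lesssim\sum_k2^{ks}\Phi_k^{d+s+1}(z)\lesssim|z|^{-d-s}.$$
The commutator $C_k=J^s\Delta_k(1_Ef)-1_EJ^s\Delta_kf$ is given by
$$C_k(x)=\int K_k(x-y)\big(1_E(y)-1_E(x)\big)f(y)\,dy.$$
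Hence $\sum_k|C_k|\lesssim T|f|$, and $\sum_kC_k$ converges in $L^p(w;X)$ by (5.2). Summing over $k$ in the sense of distributions, we get
$$J^s(1_Ef)=1_EJ^sf+\sum_kC_k.$$
Therefore $\|J^s(1_Ef)\|\lesssim(1+[\rho^{-s}])\|J^sf\|$.

**Necessity.** If $1_E$ is a multiplier on $H^{s,p}(w;X)$, then it is one on $H^{s,p}(w)$.

*The case $0<s<1$.* Put
$$\mathcal Nf(x)=\sup_{0<r<1}\frac{r^{-s}}{|B(x,r)|}\int_{B(x,r)}|f(y)-f(x)|\,dy.$$
We claim that every $f\in H^{s,p}(w)$ satisfies
$$\mathcal Nf\lesssim M(Mu)\quad\text{a.e., where }u=J^sf.\tag{5.3}$$
Given $r$, choose $k\ge0$ with $2^{-k-1}<r\le2^{-k}$, and split $f=(f-P_kf)+P_kf$. By (2.7), the first part contributes $\lesssim M(Mu)(x)$. For $y\in B(x,r)$, inequality (2.4) and $s<1$ give
$$|\nabla P_kf(y)|\le\sum_{l=0}^k|\nabla J^{-s}\Delta_lu(y)|\lesssim2^{k(1-s)}Mu(x).$$
So the second part contributes $\lesssim Mu(x)$. This proves (5.3).

For all $x,y$ we have
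$$|1_E(y)-1_E(x)|\,|f(x)|\le|(1_Ef)(y)-(1_Ef)(x)|+|f(y)-f(x)|.$$
If $\rho(x)<1$, average this over $y\in B(x,r)$, and let $r$ tend to $\rho(x)$ through radii with $\theta_E(x,r)>\tau$. Including the points where $\rho=1$, we obtain
$$\rho^{-s}|f|\le|f|+\tau^{-1}\big(\mathcal N(1_Ef)+\mathcal Nf\big)\quad\text{a.e.}$$
By (5.3) and the multiplier property, $[\rho^{-s}]<\infty$.

*The case $s\ge1$.* We use the scalar identity $H^{1,p}(w)=W^{1,p}(w)$; see [MV, Proposition 3.2]. For every $f\in C_c^\infty$,
$$1_Ef\in H^{s,p}(w)\subset W^{1,p}(w)\subset W^{1,1}_{\rm loc}.$$
So $1_E\in W^{1,1}_{\rm loc}$. The gradient of a Sobolev function vanishes a.e. on each level set, so $1_E$ is a.e. constant. Then $\rho=1$ a.e. and $[\rho^{-s}]<\infty$. ∎

## 6. The exact range of smoothness

Let $\Gamma$ be closed and nonempty, and put $\delta(x)=\min(1,\operatorname{dist}(x,\Gamma))$. In this section "cube" means a dyadic cube of side at most $1$. Constants may also depend on $\Gamma$ and on the exponent $\eta$ below.

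**Lemma 9.** *For $s>0$, we have $[\delta^{-s}]<\infty$ if and only if $sp<\kappa_\Gamma(w)$.*

*Proof.* Suppose first that $[\delta^{-s}]<\infty$. Let $Q$ be a cube. Restricting the integral (2.1) to $\ell(Q)^2<t<2\ell(Q)^2$ shows that $G_s*1_Q\gtrsim\ell(Q)^s$ on $Q$. Hence
$$\int_Q\delta^{-sp}w\lesssim\mu(Q),\qquad\text{where }\mu(Q)=\ell(Q)^{-sp}w(Q).$$

Let $\mathcal B$ be the family of cubes $Q'$ with $\operatorname{dist}(Q',\Gamma)\le\ell(Q')$. Any cube containing a member of $\mathcal B$ is itself in $\mathcal B$. On $Q'\in\mathcal B$ we have $\delta\le(1+\sqrt d)\ell(Q')$. Summing a geometric series at each point gives
$$\sum_{Q'\in\mathcal B}\ell(Q')^{-sp}1_{Q'}\lesssim\delta^{-sp}.$$
So there is a constant $C_0>1$ such that
$$\sum_{Q'\in\mathcal B,\ Q'\subset Q}\mu(Q')\le C_0\,\mu(Q)\qquad\text{for all cubes }Q.\tag{6.1}$$

Fix $Q$. Let $a_n$ be the part of the sum in (6.1) with $\ell(Q')=2^{-n}\ell(Q)$, and let $t_n=\sum_{j\ge n}a_j$. Every cube counted in $t_n$ lies in a cube counted in $a_n$. Applying (6.1) to the latter cubes gives $t_n\le C_0a_n$. Thus
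$$t_{n+1}=t_n-a_n\le(1-C_0^{-1})\,t_n.$$
Define $\beta>0$ by $2^{-\beta}=1-C_0^{-1}$. Then $a_n\le t_n\le C_02^{-n\beta}\mu(Q)$.

The cubes counted in $a_n$ cover the set $\{x\in Q:\operatorname{dist}(x,\Gamma)\le2^{-n}\ell(Q)\}$. So the $w$-measure of this set is at most
$$(2^{-n}\ell(Q))^{sp}a_n\le C_02^{-n(sp+\beta)}w(Q).$$
Hence $\kappa_\Gamma(w)\ge sp+\beta>sp$.

Conversely, suppose that (1.3) holds with some $\eta>sp$. Then $\Gamma$ is null. Let $0\le u\in C_c^\infty$ and $f=G_s*u$. For $x\notin\Gamma$, define the integer $k=k(x)\ge0$ by $2^{-k-1}<\delta(x)\le2^{-k}$. For $1\le n\le k(x)$, let $Q_n(x)$ be the cube of side $2^{n-k(x)}$ containing $x$, and put
$$F_n(x)=\inf_{Q_n(x)}Mu.$$
Put $F_n(x)=0$ for $n>k(x)$. By (2.4), for $1\le n\le k$,
$$|\Delta_{k-n}f(x)|\lesssim2^{-(k-n)s}F_n(x).$$
Applying (2.7) to $f-P_{k-1}f$, we obtain
$$\delta^{-s}f\lesssim Mu+\sum_{n\ge1}2^{ns}F_n\quad\text{a.e.}\tag{6.2}$$

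Fix $t>0$, and let $(Q^i)_i$ be the maximal cubes contained in $\{Mu>t\}$. They are pairwise disjoint. If $F_n(x)>t$, then $Q_n(x)\subset Q^i$ for some $i$, and $\operatorname{dist}(x,\Gamma)\le2^{-n}\ell(Q^i)$. So (1.3) gives
$$w(\{F_n>t\})\lesssim2^{-n\eta}\sum_iw(Q^i)\le2^{-n\eta}\,w(\{Mu>t\}).$$
Consequently $\|F_n\|\lesssim2^{-n\eta/p}\|u\|$. Since $\eta/p>s$, inequality (6.2) gives $\|\delta^{-s}f\|\lesssim\|u\|$. ∎

**Proof of Theorem 3.** A ball that misses $\partial E$ lies in $E$ or in its complement. Hence $\rho_E\ge\delta$. For $s>0$, sufficiency now follows from Lemma 9 and Theorem 2.

Assume (1.5). Then $c\le\frac12$, so we may apply Theorem 2 with any $0<\tau<2^{-d}c$. If $\operatorname{dist}(x,\Gamma)<t<\frac12$, then $B(x,2t)$ contains a ball $B(z,t)$ with $z\in\Gamma$. Therefore $\theta_E(x,2t)\ge2^{-d}c>\tau$. It follows that $\rho_E\le2\delta$. For $s>0$, necessity now follows from Theorem 2 and Lemma 9.

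By Theorem 1, the case $s<0$ is the case of positive smoothness for $(-s,p',w')$. The case $s=0$ is trivial. ∎

**Proof of Corollary 4.** Here $\Gamma=\{x_d=0\}$, and only cubes with a face on $\Gamma$ contribute to (1.3). For such a cube, consider the ratio of the left-hand side of (1.3) to $w(Q)$.

For $w=|x_d|^\gamma$ the ratio is exactly $\varepsilon^{1+\gamma}$. So $\kappa_\Gamma(w)=1+\gamma$.

Now let $w=|x|^\gamma$ and $d\ge2$. If $0\notin\overline Q$, then $w$ is comparable to a constant on $Q$, and the ratio is comparable to $\varepsilon$. If $0\in\overline Q$, then by scaling the ratio is comparable to
$$\varepsilon^{d+\gamma}+\varepsilon\int_\varepsilon^1r^{d+\gamma-2}\,dr.$$
So $\kappa_\Gamma(w)=\min(1,d+\gamma)$.

In both cases $w'$ is the weight of the same form with exponent $\gamma'$. Theorem 3 gives the result. ∎
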